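# A SHORT PROOF OF THE HENDRIKS–LANDSMAN LIMIT THEOREM ON MANIFOLDS

Claude

*Autonomous unpublished manuscript*

Given a compact submanifold $\mathbf M$ of $\mathbf R^s$, an estimator with values in $\mathbf R^s$ is projected to its nearest point on $\mathbf M$. Hendriks and Landsman found the limit law of the projected estimator when the target may drift toward the cutlocus. A short, self-contained proof of their theorem is given under the original hypotheses. The projection is never differentiated, and the estimator need not be kept away from the cutlocus. The argument compares two distances and makes one Taylor expansion on $\mathbf M$. It yields an error bound that holds for every sample size and every outcome.

**1. Introduction.** Directions, axes, frames and shapes are commonly represented as points of a smooth compact $m$-dimensional submanifold $\mathbf M\subset\mathbf R^s$ without boundary. A Euclidean summary $t$ of such data, for instance a mean or a spatial median, usually falls outside $\mathbf M$. It is turned into a location on the manifold by minimizing the squared distance:

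$$\pi(t)=\underset{x\in\mathbf M}{\arg\min}\,L_t(x),\qquad L_t(x)=\|x-t\|^2 .$$

The *cutlocus* $\mathbf C$ consists of those $t$ for which $L_t$ has several minimizers, or has a degenerate Hessian at its minimizer.

For a fixed mean $t\notin\mathbf C$, the asymptotic behavior of the projected sample mean is treated in [7] and [2]. Near $\mathbf C$ estimation is harder: Hundrieser, Eltzner and Huckemann [9] show that no estimator is uniformly accurate around a distribution whose mean location is not unique. Hendriks and Landsman [8] allow a sequence of targets $t_n$ to approach $\mathbf C$. Their main result, Theorem 2.2 of [8], gives a speed of approach under which the usual limit law survives.

The proof in [8], the only one known to us, works in the ambient space. It quotes the differentiability of $\pi$ off $\mathbf C$ and a formula for $\pi'$ (see [10], Theorem C, for a full derivation). It bounds $\pi'$ by an eigenvalue argument, and restricts to an event on which the segment from the target to the estimator stays well away from $\mathbf C$. It then integrates $\pi'$ along this segment and estimates the variation of the integrand, using a Lipschitz bound for the Weingarten mapping on the normal bundle. This care is needed because $\pi$ can jump, and $\pi'$ can blow up, at $\mathbf C$.

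None of these steps is used in the present paper. We expand the equation satisfied by a nearest point, which is smooth on all of $\mathbf M$ wherever the target lies. The cutlocus then enters only through an elementary bound on how far the nearest point can move.

The ingredients have precedents. The quotient in Lemma 3.1 and the quadratic inequality behind Lemma 3.2 go back to Federer ([6], Theorems 4.8 and 4.18). Lemma 3.1 is a smooth version of the known fact that centers of maximal balls lie in the closure of the medial axis (see [3]). Following a normal ray up to $\mathbf C$ is also the idea of Lemma 3.1 of [8]. Ahidar-Coutrix, Le Gouic and Paris [1] derive quadratic growth from extendable geodesics in the setting of barycenters. Passing from quadratic growth to stability of minimizers is standard in optimization ([4], Section 4.4), as is the expansion of an estimating equation in statistics ([11], Section 5.3). Our last step uses the subsequence argument of Lemma 5.2 of [8]. Our contribution is to combine these ideas into a global remainder bound, Lemma 3.3, from which the theorem follows at once. None of the results just mentioned is assumed.

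The theorems are stated in Section 2. Section 3 contains the geometry, and Sections 4 and 5 complete the proofs. Section 6 recovers the sharper result of [8] for spheres.

Throughout, $\langle\cdot,\cdot\rangle$ is the Euclidean inner product, $\|\cdot\|$ is the Euclidean or operator norm, and $d(t,E)$ is the distance from $t$ to a set $E$. Convergence in distribution and in probability are written $\xrightarrow{\mathcal D}$ and $\xrightarrow{P}$, and $o_{\mathrm P}(1)$ stands for a term tending to $0$ in probability. We exclude the trivial case in which $\mathbf M$ is a single point.

## 2. Main results.

2.1. *General setup.* For $x\in\mathbf M$, let $\tan_x$ and $\operatorname{nor}_x=\mathrm I_s-\tan_x$ be the orthogonal projections onto the tangent space $T_x\mathbf M$ and the normal space $N_x\mathbf M$. They are smooth functions of $x$. The *Weingarten mapping* of $v\in N_\mu\mathbf M$ is the self-adjoint operator on $T_\mu\mathbf M$ given by

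$$A_vw=-\tan_\mu\,\partial_w(\operatorname{nor}_xv),\tag{2.1}$$

where $\partial_w$ differentiates with respect to $x$, at $x=\mu$, in the direction $w\in T_\mu\mathbf M$.

Consider points $t_n$ off the closed set $\mathbf C$, so that $d(t_n,\mathbf C)>0$. Let $\tilde t_n$ be random vectors and $B_n\to0$ nonsingular $s\times s$ matrices with

$$Z_n=B_n^{-1}(\tilde t_n-t_n)\xrightarrow{\mathcal D}Z.\tag{2.2}$$

Put $\mu_n=\pi(t_n)$, and let $\tilde\mu_n$ be any measurable choice of a point of $\mathbf M$ nearest to $\tilde t_n$. Define the symmetric matrix

$$G_n=\mathrm I_s-A_{t_n-\mu_n}\tan_{\mu_n}.$$

DEFINITION 2.1. The vector $Z$ is *spherical* (see [5]) if $OZ$ has the same law as $Z$ for every orthogonal matrix $O$. In that case $\zeta_m^2$ denotes the law of the sum of squares of the first $m$ coordinates of $Z$.

2.2. *Consistency and limit law.* The next two statements are Theorems 2.1 and 2.2 of [8].

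THEOREM 2.1. *Assume that $d(t_n,\mathbf M)\le D$ for a constant $D$, and that*

$$\|B_n\|/d(t_n,\mathbf C)\to0.\tag{2.3}$$

*Then $\|\tilde\mu_n-\mu_n\|\xrightarrow{P}0$.*

THEOREM 2.2. *Keep the hypotheses of Theorem 2.1, and let the $s\times s$ matrices $\Gamma_n$ satisfy*

$$\|\Gamma_n\|\,\|B_n\|^2/d(t_n,\mathbf C)^2\to0.\tag{2.4}$$

1. *We have $\Gamma_nG_n(\tilde\mu_n-\mu_n)=\Gamma_n\tan_{\mu_n}B_nZ_n+o_{\mathrm P}(1)$.*

*For items 2 and 3, assume also that $Z$ is spherical and that*

$$\Gamma_n\tan_{\mu_n}B_nB_n^T\tan_{\mu_n}\Gamma_n^T=\tan_{\mu_n}.\tag{2.5}$$

2. *If $\mu_n\to\mu$, then $\Gamma_nG_n(\tilde\mu_n-\mu_n)\xrightarrow{\mathcal D}\tan_\mu Z$.*

3. *Whether or not $\mu_n$ converges,*

$$(\tilde\mu_n-\mu_n)^TG_n\Gamma_n^T\Gamma_nG_n(\tilde\mu_n-\mu_n)\xrightarrow{\mathcal D}\zeta_m^2 .$$

REMARK 2.1. In [8], $\tilde\mu_n$ is left undefined when $\tilde t_n\in\mathbf C$. That event forces $\|B_n\|\|Z_n\|\ge d(t_n,\mathbf C)$, so its probability tends to $0$ under (2.3). Our convention therefore does not affect the statements.

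**3. Geometry.** We use Taylor's formula in the following form. If $f$ is a smooth scalar, vector or matrix function on $\mathbf M$, then for all $x,\mu\in\mathbf M$,

$$\|f(x)-f(\mu)\|\le\begin{cases}K_f\|x-\mu\|&\text{in general},\\ K_f\|x-\mu\|^2&\text{if }df(\mu)=0,\end{cases}\tag{3.1}$$

where $K_f$ depends only on $\mathbf M$ and on a bound for the $C^2$ norm of $f$. Indeed, by compactness there are $\eta>0$ and finitely many patches, each a smooth graph over a closed ball, such that any two points less than $\eta$ apart share a patch. For such points (3.1) is the Euclidean formula. For $\|x-\mu\|\ge\eta$ it holds because $f$ is bounded.

We also note that, for any $c\in\mathbf R^s$,

$$L_c(x)-L_c(\mu)=\|x-\mu\|^2-2\langle c-\mu,x-\mu\rangle,\tag{3.2}$$

and that $c-\mu\in N_\mu\mathbf M$ whenever $\mu$ is a critical point of $L_c$.

The first lemma produces points of the cutlocus.

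LEMMA 3.1. *For $\mu\in\mathbf M$ and $v\in N_\mu\mathbf M$, the number*

$$\kappa=\sup_{x\in\mathbf M\setminus\{\mu\}}\frac{2\langle v,x-\mu\rangle}{\|x-\mu\|^2}$$

*is finite. If $\kappa>0$, then $\mu+v/\kappa\in\mathbf C$. In particular, $\mathbf C$ is not empty.*

PROOF. Finiteness is (3.1) for $f(x)=\langle v,x\rangle$. Let $\kappa>0$ and $c=\mu+v/\kappa$. By (3.2) and the definition of $\kappa$,

$$\inf_{x\in\mathbf M\setminus\{\mu\}}\frac{L_c(x)-L_c(\mu)}{\|x-\mu\|^2}=0 .$$

Thus $\mu$ minimizes $L_c$. If this minimum were unique and nondegenerate, the quotient would be bounded away from $0$: near $\mu$ because the Hessian is positive definite, and elsewhere by compactness. Hence $c\in\mathbf C$.

For the last claim, take $y\in\mathbf M$ and let $\mu$ maximize $L_y$. Then $v=y-\mu$ is normal at $\mu$, and the choice $x=y$ shows that $\kappa\ge2$. □

For the rest of this section, let $t$ satisfy

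$$r=d(t,\mathbf M)\le D,\qquad \delta=d(t,\mathbf C)>0 .$$

Let $\tilde t$ be an *arbitrary* point of $\mathbf R^s$, and let $\tilde\mu$ be any minimizer of $L_{\tilde t}$. Write

$$\mu=\pi(t),\qquad v=t-\mu,\qquad h=\tilde t-t,\qquad u=\tilde\mu-\mu,\qquad G=\mathrm I_s-A_v\tan_\mu .$$

The letter $K$ denotes constants that depend only on $\mathbf M$ and $D$.

LEMMA 3.2. *We have $\|u\|\le2(1+r/\delta)\|h\|\le K\|h\|/\delta$.*

PROOF. We claim that the number $\kappa$ of Lemma 3.1 is at most $r/(r+\delta)$. This is clear if $\kappa\le0$. Otherwise $0<\kappa\le1$, by (3.2) and the fact that $\mu$ minimizes $L_t$. Lemma 3.1 then gives

$$\delta\le\|\mu+v/\kappa-t\|=r(1/\kappa-1),$$

which is the claim.

By (3.2), the inequality $L_{\tilde t}(\tilde\mu)\le L_{\tilde t}(\mu)$ now yields

$$\|u\|^2\le2\langle v,u\rangle+2\langle h,u\rangle\le\frac r{r+\delta}\|u\|^2+2\|h\|\|u\| .$$

Rearranging gives the first bound. The second holds because $t$ lies in a bounded set and $\mathbf C\neq\emptyset$, so that $r+\delta\le K$. □

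The next lemma is the remainder bound.

LEMMA 3.3. *We have $\|Gu-\tan_\mu h\|\le K\|h\|^2/\delta^2$.*

PROOF. For $x\in\mathbf M$, put

$$\begin{aligned}R(x)&=G(x-\mu)-\tan_\mu\tan_x(x-t)\\&=G(x-\mu)-\tan_\mu\tan_x(x-\mu)-\tan_\mu\operatorname{nor}_xv .\end{aligned}$$

The two expressions agree because $\tan_\mu v=0$. From the second and (2.1), we get $R(\mu)=0$ and

$$\partial_wR=Gw-w+A_vw=0\qquad\text{for all }w\in T_\mu\mathbf M .$$

The $C^2$ norm of $R$ is at most $K$, since $x\mapsto\tan_x$ is a fixed smooth function and the coefficients $\mu$, $t$, $\tan_\mu$ and $G$ are bounded when $\|v\|\le D$. Hence $\|R(\tilde\mu)\|\le K\|u\|^2$ by (3.1).

Since $\tilde t-\tilde\mu$ is normal at $\tilde\mu$, we have $\tan_{\tilde\mu}(\tilde\mu-t)=\tan_{\tilde\mu}h$. The first expression for $R$ therefore gives

$$Gu-\tan_\mu h=R(\tilde\mu)+\tan_\mu(\tan_{\tilde\mu}-\tan_\mu)h .$$

By (3.1), the right-hand side has norm at most $K(\|u\|^2+\|u\|\|h\|)$. By Lemma 3.2, both $\|u\|$ and $\|h\|$ are at most $2(1+r/\delta)\|h\|\le K\|h\|/\delta$. □

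**4. Convergence in probability: Proof of Theorem 2.1.** Apply Lemma 3.2 with $t=t_n$ and $h=B_nZ_n$ to obtain

$$\|\tilde\mu_n-\mu_n\|\le K\frac{\|B_n\|}{d(t_n,\mathbf C)}\|Z_n\| .$$

The sequence $Z_n$ is tight by (2.2), so (2.3) makes the right-hand side $o_{\mathrm P}(1)$. □

**5. Limit law: Proof of Theorem 2.2.** Set $W_n=\Gamma_nG_n(\tilde\mu_n-\mu_n)$ and $H_n=\Gamma_n\tan_{\mu_n}B_n$. Lemma 3.3, condition (2.4) and tightness of $Z_n$ give

$$\|W_n-H_nZ_n\|\le K\frac{\|\Gamma_n\|\|B_n\|^2}{d(t_n,\mathbf C)^2}\|Z_n\|^2=o_{\mathrm P}(1).\tag{5.1}$$

This is item 1.

Condition (2.5) says that $H_nH_n^T=\tan_{\mu_n}$, so $\|H_n\|\le1$. Every subsequence therefore has a further subsequence along which $H_n\to H$ and $\mu_n\to\mu_*\in\mathbf M$. Then $HH^T=\tan_{\mu_*}$, and the polar decomposition reads $H=\tan_{\mu_*}O$ with $O$ orthogonal. Along this further subsequence, Slutsky's lemma and sphericity give

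$$W_n\xrightarrow{\mathcal D}\tan_{\mu_*}OZ\overset{\mathcal D}{=}\tan_{\mu_*}Z .$$

If $\mu_n\to\mu$, then $\mu_*=\mu$ for every subsequence, and item 2 follows.

In general, rotating $T_{\mu_*}\mathbf M$ onto the span of the first $m$ coordinate axes shows that $\|\tan_{\mu_*}Z\|^2$ has law $\zeta_m^2$, whatever $\mu_*$ is. Thus $\|W_n\|^2\xrightarrow{\mathcal D}\zeta_m^2$ along the full sequence. As $G_n$ is symmetric, this is item 3. □

REMARK 5.1. Lemma 3.3 holds for every outcome, so it may be integrated. For example, if $\mathbf E\tilde t_n=t_n$, then for every $n$,

$$\|G_n(\mathbf E\tilde\mu_n-\mu_n)\|\le K\,\mathbf E\|\tilde t_n-t_n\|^2/d(t_n,\mathbf C)^2 .$$

**6. Spheres and stabilization.** This section is not needed for the proofs above. For $\mathbf M=S^{s-1}$ one has $\mathbf C=\{0\}$ and $G_n=\|t_n\|\tan_{\mu_n}+\operatorname{nor}_{\mu_n}$. The normal part of $G_n$ is called the stabilization term in [8]. Theorem 6.1 of that paper shows that shrinking it allows (2.4) to be weakened. This too has a direct proof.

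THEOREM 6.1. *On the sphere, replace $G_n$ by $\|t_n\|\tan_{\mu_n}+\varepsilon_n\operatorname{nor}_{\mu_n}$ with $\varepsilon_n=O(\|t_n\|)$. Then Theorem 2.2 holds with $\|\Gamma_n\|\|B_n\|^2/\|t_n\|\to0$ in place of (2.4).*

PROOF. In the notation of Section 3, $t=\|t\|\mu$ and $\tilde t=\|\tilde t\|\tilde\mu$, so

$$\|t\|u-h=(\|t\|-\|\tilde t\|)\,\tilde\mu .$$

Hence $\|u\|\le2\|h\|/\|t\|$. Moreover, $\tan_\mu\tilde\mu=\tan_\mu u$ and $\operatorname{nor}_\mu u=-\tfrac12\|u\|^2\mu$. For any real $\varepsilon$ it follows that

$$\big\|(\|t\|\tan_\mu+\varepsilon\operatorname{nor}_\mu)u-\tan_\mu h\big\|\le\|h\|\|u\|+\frac{|\varepsilon|}2\|u\|^2\le2\Big(1+\frac{|\varepsilon|}{\|t\|}\Big)\frac{\|h\|^2}{\|t\|}.$$

Use this bound instead of Lemma 3.3 in (5.1). The rest of Section 5 is unchanged. □

REMARK 6.1. The sphere also shows that the bounds of Section 3 are sharp. Equality holds in the first inequality of Lemma 3.2 when $0<\|t\|\le1$, $\tilde t=0$ and $\tilde\mu=-\mu$. In Lemma 3.3, the normal component of $Gu-\tan_\mu h$ has length $\|u\|^2/2$. For $h\perp t$ and $h\to0$, this is asymptotic to $\|h\|^2/(2\delta^2)$, so the power of $\delta$ cannot be lowered. The latter example is essentially that of [8], Section 6.1.
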